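\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title[The Liouville theorem for $s$-caloric functions modulo polynomials]
{The space-fractional heat equation modulo polynomials:\\
a short proof of the Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

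\begin{document}

\begin{abstract}
We give a short proof of the Liouville theorem of Dipierro, Savin, Valdinoci
and Villa for $s$-caloric functions modulo~$k$, in both its general and its
strong form. The proof uses finite differences and the Fourier transform, needs
no regularity estimate, and allows any subexponential growth in time. The
printed statement of the general form requires some corrections, which we make
and show to be necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the classification of ancient solutions of the
space-fractional heat equation that grow polynomially at infinity.

For $s\in(0,1)$, we write the fractional Laplacian $A:=(-\Delta)^s$ as
\[
Av(x)=\frac12\int_{\R^n}\delta_yv(x)\,K(y)\,dy,\qquad
\delta_yv(x):=2v(x)-v(x+y)-v(x-y),
\]
where $K(y):=c_{n,s}|y|^{-n-2s}$ is normalized so that $A$ has
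symbol~$|\zeta|^{2s}$. This integral may diverge once $v$ grows
like~$|x|^{2s}$. Dipierro, Savin and Valdinoci~\cite{DSV} dealt with such
functions by truncating them at radius~$R$ and discarding a polynomial as
$R\to+\infty$. With Villa~\cite{DSVV}, they carried this notion over
to $\partial_t+A$ and addressed a question of Otto: is a solution modulo
polynomials, with polynomial growth, necessarily a polynomial? Their main result
is a {\bf Liouville theorem} answering this question. They deduce it from
Schauder estimates modulo polynomials, which rest on parabolic H\"older
theory, a compactness argument, and a time-regularity theorem.

Here we give a {\bf proof that uses no regularity theory}. It has three steps.
\begin{enumerate}
\item A difference of order $k$ annihilates the discarded polynomials and
improves the decay of~$K$ by~$k$ powers. After applying it, we can remove the
truncation.
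\item In the resulting identity, every non-zero frequency is damped
exponentially in time. An ancient solution therefore has no such frequency, so
it is a polynomial in~$x$.
\item A scaling argument computes $A$ on truncated monomials. The dependence
on~$t$ can then be read off from the equation.
\end{enumerate}
Beyond basic analysis, we use two textbook results. A convex function has a
second-order Taylor expansion at almost every point (Alexandrov's theorem,
\cite[Section~6.4]{EG}). A tempered distribution whose Fourier transform is
supported in $\{0\}$ is a polynomial (see~\cite[Theorem~2.3.4]{H}). We neither
use nor reprove the Schauder, stability and existence results of~\cite{DSVV}.

Locating the Fourier support is a classical way to prove Liouville theorems. It
was applied to $s$-harmonic functions by Chen, D'Ambrosio and Li~\cite{CDL}, and
to more general operators in~\cite{FW,BSS,GK}. The closest precedent for the
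second step is a remark of Grzywny and Kwa\'snicki~\cite{GK}, who point out that
the elliptic theorem of~\cite{DSV} has a counterpart for tempered distributions
modulo polynomials. For the parabolic equation with growth below~$|x|^{2s}$,
see~\cite{S,FR}. Our contribution is the direct passage from the truncated
viscosity equations to the Fourier argument, and the exact classification that
results.

\section{Notation and main results}

We fix $s,\sigma\in(0,1)$ and $k\in\N=\{0,1,\dots\}$. We denote by $d=d(k,s)$ the
largest integer strictly below $k+2s$, so that $d=k$ if $s\le\frac12$ and $d=k+1$
otherwise. We set
\[
Q_\rho:=(-\rho^{2s},0]\times B_\rho,\qquad Q_\infty:=(-\infty,0]\times\R^n,
\qquad \omega(y):=(1+|y|)^{-n-2s-k},
\]
and we let $L^1_\omega$ be the space with norm $\norm v_\omega:=\int|v|\,\omega$.
Polynomials of negative degree are zero, H\"older classes in time refer to
bounded intervals, and convolutions act in~$x$. Our standing assumption is
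\begin{equation}\label{H}
u\in\cont^0(Q_\infty)\cap\cont^0\big((-\infty,0];L^1_\omega\big),
\qquad
\lim_{t\to-\infty}e^{\lambda t}\norm{u(t)}_\omega=0\quad\text{for all }\lambda>0.
\end{equation}

Viscosity solutions have their usual meaning, as in~\cite{CD}. A continuous
function $w$ is a subsolution of $\partial_tw+Aw=g$ in $Q_\rho$ if the following
holds. Whenever a $\cont^2$ function $q$ touches $w$ from above at $(t,x)$ in a
cylinder $N=(t-\tau,t]\times B_r(x)\subset Q_\rho$, the function $\widetilde q$
equal to $q$ in~$N$ and to $w$ elsewhere satisfies
$\partial_t\widetilde q+A\widetilde q\le g$ at $(t,x)$. Supersolutions are
defined symmetrically, and a solution is both. Classical solutions are viscosity
solutions.

Let $\eta_R:\R^n\to[0,1]$ be smooth, equal to $1$ in $B_R$ and to $0$
outside~$B_{R+1}$.

\begin{definition}[{see \cite[Definitions~2.3 and~2.8]{DSVV}}]\label{def}
The function $u$ is \emph{$s$-caloric modulo~$k$} in $Q_\infty$ if, for each
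$\rho>0$, there are continuous functions $f_R:Q_\rho\to\R$, and polynomials $P_R$
in~$x$ of degree at most $k-1$ with $\cont^\sigma$ coefficients in~$t$, such that
\begin{equation}\label{eq}
\partial_t(\eta_Ru)+A(\eta_Ru)=f_R+P_R\quad\text{in $Q_\rho$, in the viscosity sense,}
\end{equation}
and $f_R\to0$ pointwise as $R\to+\infty$. We add the words \emph{with H\"older
remainders} if the $f_R$ can be chosen so that $f_R(\cdot,x)\in\cont^\sigma$ for
every~$x$.
\end{definition}

\begin{theorem}[Liouville theorem modulo $k$]\label{main}
Assume~\eqref{H}.
\begin{enumerate}
\item[(i)] The function $u$ is $s$-caloric modulo~$k$ in $Q_\infty$ if and only if
\begin{equation}\label{form}
u(t,x)=\sum_{|\alpha|\le d}c_\alpha(t)\,x^\alpha,
\end{equation}
where $c_\alpha\in\cont^1((-\infty,0])$, and $c_\alpha$ is constant when
$|\alpha|\ge k$.
\item[(ii)] It is $s$-caloric modulo~$k$ with H\"older remainders if and only if,
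in addition, all the $c_\alpha$ belong to $\cont^{1+\sigma}((-\infty,0])$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:main}. The solutions
$e^{-\lambda^{2s}t}\cos(\lambda x_1)$ show that no exponential rate can be
allowed in~\eqref{H}.

\begin{rem}\label{compare}
Theorem~2.10 of~\cite{DSVV} assumes the two continuity properties
in~\eqref{H}, a H\"older condition in time of some order $\xi\in[\sigma,k]$, and
the bound $\norm u_{L^\infty(Q_R)}\le CR^d$. This bound gives
$\norm{u(t)}_\omega\le C(1+|t|)^{d/(2s)}$, so those hypotheses
imply~\eqref{H}. The theorem asserts that $u$ is $s$-caloric modulo~$k$ exactly
when \eqref{form} holds with $c_\alpha\in\cont^{1+\sigma}$. Read literally, it
cannot be proved, for the following reasons.
\begin{enumerate}
\item[(a)] The ``if'' part is false unless the coefficients with
$|\alpha|\ge k$ are constant (Example~\ref{ex1}).
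\item[(b)] The ``only if'' part needs time regularity of $f_R$, which the
definition in~\cite{DSVV} does not mention. The proof there does use it: the
H\"older norm in time of $f_4+P_4$ enters the proof
of~\cite[Proposition~5.1]{DSVV}. With continuous $f_R$, the coefficients need
not be $\cont^{1+\sigma}$ (Example~\ref{ex2}). With arbitrary $f_R$, the
function $u$ need not even be a polynomial in~$x$ (Example~\ref{ex3}).
\end{enumerate}
Thus, in the setting where the proof in~\cite{DSVV} operates, part~(ii) gives
its full conclusion, with the same degree and the same regularity. Part~(i)
covers all continuous remainders.
\end{rem}

\subsection{Solutions strongly modulo $k$}
Let $\R_j^{[t,x]}$ be the space of polynomials in $(t,x)$ of total degree at
most~$j$. Following~\cite{DSVV}, we call $u$ \emph{$s$-caloric strongly
modulo~$k$} if Definition~\ref{def} holds with $P_R\in\R^{[t,x]}_{k-1}$. In
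Section~\ref{sec:strong} we recover~\cite[Theorem~2.14]{DSVV}, under the weaker
growth assumption~\eqref{H}.

\begin{theorem}[Liouville theorem strongly modulo $k$]\label{strong}
Assume~\eqref{H}. Then $u$ is $s$-caloric strongly modulo~$k$ in $Q_\infty$ if
and only if $u=P+H$, where $P\in\R_k^{[t,x]}$ and $H$ is a polynomial in~$x$ of
degree at most~$d$.

In this case $u$ has degree at most $\lfloor\xi\rfloor$ in~$t$, provided that for
some $C$ and all $t_1,t_2\le0$
\begin{equation}\label{xi}
\norm{\partial_t^{\lfloor\xi\rfloor}u(t_1)-\partial_t^{\lfloor\xi\rfloor}u(t_2)}_\omega
\le C|t_1-t_2|^{\xi-\lfloor\xi\rfloor}.
\end{equation}
\end{theorem}

\section{Preliminaries}

We will repeatedly use that $Av=-K*v$ away from the support of~$v$.

The first lemma is the familiar fact that viscosity solutions of a linear
equation are weak solutions. We include the standard proof by sup-convolution
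(compare~\cite{CS,CD}).

\begin{lemma}\label{weak}
Let $w\in\cont^0(Q_\infty)$ vanish for large $|x|$, uniformly in~$t$, and solve
$\partial_tw+Aw=g$ in $Q_\rho$ in the viscosity sense, with $g$ continuous. Then,
for every smooth $\Phi$ compactly supported in the interior of~$Q_\rho$,
\begin{equation}\label{weakeq}
\iint w\,(-\partial_t\Phi+A\Phi)=\iint g\,\Phi .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove ``$\le$'' for $\Phi\ge0$. Indeed, the same then applies
to~$-w$, and every test function is a difference of two non-negative ones.
Redefine $w$ to be constant in time on each side of $[-\rho^{2s},0]$, so that
it is bounded and uniformly continuous on~$\R^{1+n}$. Put
\[
w_\epsilon(z):=\max_{z'\in\R^{1+n}}\big(w(z')-|z-z'|^2/\epsilon\big).
\]
Any maximizer satisfies $|z-z'|\le C\sqrt\epsilon$, so $w_\epsilon\to w$
uniformly. Moreover, $w_\epsilon+|z|^2/\epsilon$ is convex. Hence $w_\epsilon$ is
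locally Lipschitz, has a second-order expansion almost everywhere, and satisfies
\begin{equation}\label{semi}
\delta_yw_\epsilon\le C_\epsilon\min\{1,|y|^2\}.
\end{equation}

Let $\epsilon$ be small, let $z\in\supp\Phi$ be a point with such an expansion,
and let $z'$ be a maximizer. The function
$W:=w_\epsilon(\cdot+z-z')+|z-z'|^2/\epsilon$ lies above~$w$ and equals it
at~$z'$. Therefore $\delta_yw(z')\ge\delta_yw_\epsilon(z)$, and for large $M$
the paraboloid
\[
q(p):=w(z')+\nabla w_\epsilon(z)\cdot(p-z')+M|p-z'|^2
\]
touches $w$ from above near~$z'$. Testing with $q$ in a cylinder of small
radius~$r$ gives
\[
\partial_tw_\epsilon(z)-M\int_{B_r}|y|^2K(y)\,dy
+\frac12\int_{\R^n\setminus B_r}\delta_yw_\epsilon(z)K(y)\,dy\le g(z').
\]
Letting $r\to0$, we obtain $\partial_tw_\epsilon+Aw_\epsilon\le g+o(1)$ almost
everywhere in $\supp\Phi$, where $o(1)\to0$ uniformly as $\epsilon\to0$.
Multiply by $\Phi$ and integrate. By~\eqref{semi}, Tonelli's theorem lets us
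integrate in $z$ before~$y$. Since $\delta_y$ is symmetric, this gives
$\iint\Phi\,Aw_\epsilon=\iint w_\epsilon A\Phi$. Now integrate by parts in~$t$ and
let $\epsilon\to0$.
\end{proof}

The second lemma is a form of the fact, known from~\cite[Theorem~1.5]{DSV}, that
polynomials are $s$-harmonic modulo polynomials.

\begin{lemma}\label{mono}
For $|\alpha|\le d$ there are polynomials $T_{R,\alpha}(x)$ of degree at most
$\min\{|\alpha|,k\}-1$ such that $A(\eta_Rx^\alpha)-T_{R,\alpha}\to0$ locally
uniformly as $R\to+\infty$.
\end{lemma}

\begin{proof}
For $R\ge1$, the functions $v_R(x):=\eta_R(Rx)\,x^\alpha$ are uniformly bounded,
coincide in~$B_1$, and vanish outside~$B_2$. Hence, in $B_{1/2}$, each derivative
of $Av_R=Av_1-K*(v_R-v_1)$ is bounded independently of~$R$. By scaling,
\[
A(\eta_Rx^\alpha)(x)=R^{|\alpha|-2s}(Av_R)(x/R).
\]
So the derivatives of $A(\eta_Rx^\alpha)$ of order $m:=\min\{|\alpha|,k\}$ are
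$O(R^{|\alpha|-2s-m})$ in~$B_{R/2}$. The exponent is negative, because
$|\alpha|<k+2s$. We take for $T_{R,\alpha}$ the Taylor polynomial of degree $m-1$
at the origin.
\end{proof}

\section[Proof of Theorem~\ref{main}]{Proof of Theorem~\ref{main}\\
Liouville theorem modulo $k$}\label{sec:main}

The core of the argument is the following statement.

\begin{prop}\label{space}
If $u$ satisfies~\eqref{H} and is $s$-caloric modulo~$k$ in $Q_\infty$, then
$u(t,\cdot)$ is a polynomial of degree at most~$d$ for every $t\le0$.
\end{prop}

\begin{proof}
\emph{Step 1: removing the truncation.}
For $|h|\le1$ let $D_hv:=v(\cdot+h)-v$. We have the elementary bounds
\begin{equation}\label{kernel}
|D_{\pm h}^kK(y)|\le C\omega(y)\quad\text{for }|y|\ge2k+1,
\qquad\qquad \omega(x-y)\le\frac{\omega(y)}{\omega(x)} .
\end{equation}
Take $\psi_0\in\cont^\infty_c(\R^n)$ and set $\psi:=D^k_{-h}\psi_0$. Far from the
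origin $A\psi=-(D_{-h}^kK)*\psi_0$, so $|A\psi|\le C\omega$ in~$\R^n$. We claim
that
\begin{equation}\label{key}
\int\big(u(t_2)-u(t_1)\big)\,\psi\,dx=-\int_{t_1}^{t_2}\!\!\int u\,A\psi\,dx\,dt
\qquad\text{for all }t_1<t_2\le0 .
\end{equation}

Let $\chi\in\cont^\infty_c((-\infty,0))$. Choose $\rho$ so large that
$\supp\chi\subset(-\rho^{2s},0)$ and $\supp\psi_0\subset B_{\rho-k}$. Since
$D_h^kP_R=0$, Lemma~\ref{weak} with $\Phi=\chi\psi$ gives, for $R>\rho$,
\begin{equation}\label{tested}
\iint\big(-\chi'u\,\psi+\chi\,\eta_Ru\,A\psi\big)=\iint\chi\,\psi_0\,D_h^kf_R .
\end{equation}
To pass to the limit on the right, we compare two truncations, as
in~\cite[Corollary~3.7]{DSV}. Let $R>R_0:=\rho+2k+1$. Subtracting the weak
forms~\eqref{weakeq} of~\eqref{eq} for $R$ and $R_0$, we find
\[
(f_R+P_R)-(f_{R_0}+P_{R_0})=-K*\big((\eta_R-\eta_{R_0})u\big)\quad\text{in }Q_\rho .
\]
This holds pointwise, as both sides are continuous. Applying $D_h^k$ and
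using~\eqref{kernel}, we get
\[
|D_h^kf_R-D_h^kf_{R_0}|\le C_\rho\norm{u(t)}_\omega\qquad\text{on }\supp(\chi\psi_0).
\]
Thus $D_h^kf_R$ tends to zero pointwise and boundedly on this set. By dominated
convergence on both sides of~\eqref{tested}, we have
$\iint\chi'u\psi=\iint\chi\,uA\psi$. Since $\int u\psi\,dx$ and $\int uA\psi\,dx$
are continuous in~$t$, this proves~\eqref{key}.
\smallskip

\emph{Step 2: non-zero frequencies are absent.}
Fix $\zeta_0\ne0$. Choose $h$ with $e^{-ih\cdot\zeta_0}\ne1$, and $\psi_0$ with
$\widehat\psi_0(\zeta_0)\ne0$. Then there are a ball $\mathcal B$ centered
at~$\zeta_0$ and a number $\lambda>0$ such that
\[
\widehat\psi(\zeta)=(e^{-ih\cdot\zeta}-1)^k\,\widehat\psi_0(\zeta)\ne0
\quad\text{and}\quad|\zeta|^{2s}\ge2\lambda\qquad\text{for all }\zeta\in\mathcal B.
\]
Let $\widehat\varphi\in\cont^\infty_c(\mathcal B)$. Then $\varphi=\theta*\psi$,
where $\theta$ is the Schwartz function with
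$\widehat\theta=\widehat\varphi/\widehat\psi$. By Step~1, \eqref{key} holds for
every translate $\psi(\cdot-a)$. Integrating against $\theta(a)\,da$ shows
that it holds with $\varphi$ in place of~$\psi$. Fubini's theorem applies here
because $|\psi(x-a)|+|A\psi(x-a)|\le C\omega(x)/\omega(a)$.

In particular, \eqref{key} holds for each of the Schwartz functions
$\varphi_\tau$, $\tau\in\R$, defined by
$\widehat\varphi_\tau:=e^{\tau|\zeta|^{2s}}\widehat\varphi$. These satisfy
$\partial_\tau\varphi_\tau=A\varphi_\tau$. Therefore
$F(t,\tau):=\int u(t)\varphi_\tau\,dx$ is of class $\cont^1$, with
$\partial_tF=-\partial_\tau F$, and
\[
\int u(t_0)\,\varphi\,dx=F(t_0,0)=F(t_0+\tau,\tau)\qquad\text{for all }t_0,\tau\le0 .
\]
For $\tau\le0$, every derivative of $\widehat\varphi_\tau$ is
$O(e^{\lambda\tau})$ and is supported in~$\mathcal B$. Hence
$|\varphi_\tau|\le Ce^{\lambda\tau}\omega$, and by~\eqref{H}
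\[
\Big|\int u(t_0)\,\varphi\,dx\Big|\le Ce^{\lambda\tau}\norm{u(t_0+\tau)}_\omega
\longrightarrow0\qquad\text{as }\tau\to-\infty .
\]
So the Fourier transform of $u(t_0)$ vanishes near $-\zeta_0$. As $\zeta_0\ne0$
was arbitrary, $u(t_0)$ is a polynomial. It belongs to $L^1_\omega$, so its
degree is less than $k+2s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u$ be $s$-caloric modulo~$k$, and fix $\rho>0$. By
Proposition~\ref{space}, $u$ has the form~\eqref{form}. By interpolation, each
$c_\alpha$ is a linear combination of finitely many functions $u(\cdot,x_j)$ with
$x_j\in B_\rho$, so it is continuous. For $R>\rho$, Lemma~\ref{weak} gives
\begin{equation}\label{ode}
\partial_tu=f_R+P_R-\sum_{|\alpha|\le d}c_\alpha\,A(\eta_Rx^\alpha)
\quad\text{in }Q_\rho
\end{equation}
in the sense of distributions. The right-hand side is continuous up to $t=0$.
Hence $c_\alpha\in\cont^1$, and \eqref{ode} holds pointwise. With H\"older
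remainders, the right-hand side is then $\cont^\sigma$ in time, so
$c_\alpha\in\cont^{1+\sigma}$. Letting $R\to+\infty$ in~\eqref{ode} and using
Lemma~\ref{mono}, we obtain
\begin{equation}\label{limit}
\partial_tu=\lim_{R\to+\infty}\Big(P_R-\sum_{|\alpha|\le d}c_\alpha T_{R,\alpha}\Big)
\quad\text{pointwise in }Q_\rho .
\end{equation}
For fixed $t$, this is a limit of polynomials of degree at most $k-1$, and so the
convergence holds coefficient by coefficient. Thus $c_\alpha'=0$ for
$|\alpha|\ge k$. Since $\rho$ is arbitrary, the ``only if'' parts follow.

Conversely, let $u$ be as in~(i), so that $\partial_tu$ has degree at most $k-1$
in~$x$. Approximating its coefficients by smooth functions, we find
polynomials $S_R$ in~$x$ of degree at most $k-1$, smooth in~$t$, with
$S_R\to\partial_tu$ in~$Q_\rho$. Set
\begin{equation}\label{choice}
P_R:=S_R+\sum_{|\alpha|\le d}c_\alpha T_{R,\alpha},\qquad
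f_R:=\partial_t(\eta_Ru)+A(\eta_Ru)-P_R .
\end{equation}
Then \eqref{eq} holds classically, $f_R$ is continuous, and $f_R\to0$ by
Lemma~\ref{mono}. If all the $c_\alpha$ are $\cont^{1+\sigma}$, then $f_R$ is
$\cont^\sigma$ in time.
\end{proof}

\section[Proof of Theorem~\ref{strong}]{Proof of Theorem~\ref{strong}\\
Liouville theorem strongly modulo $k$}\label{sec:strong}

The decomposition $u=P+H$ means that \eqref{form} holds and that, for every
$\alpha$,
\begin{equation}\label{degree}
c_\alpha\text{ is a polynomial in $t$ of degree at most }\max\{k-|\alpha|,0\}.
\end{equation}
By Lemma~\ref{mono}, \eqref{degree} implies
$c_\alpha T_{R,\alpha}\in\R_{k-1}^{[t,x]}$. So, if $u=P+H$, the
choice~\eqref{choice} with $S_R:=\partial_tu$ shows that $u$ is $s$-caloric
strongly modulo~$k$.

Conversely, let $u$ be $s$-caloric strongly modulo~$k$. Theorem~\ref{main}
gives~\eqref{form}, as well as \eqref{degree} for $|\alpha|\ge k$. We proceed by
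downward induction. Let $|\beta|\le k-1$, and assume~\eqref{degree} for
$|\alpha|>|\beta|$. The coefficient of $x^\beta$ on the right of~\eqref{limit}
involves only $P_R$ and the terms $c_\alpha T_{R,\alpha}$ with
$|\alpha|>|\beta|$, all of which lie in $\R^{[t,x]}_{k-1}$. Hence, on every
interval $(-\rho^{2s},0]$, the function $c_\beta'$ is a pointwise limit of
polynomials of degree at most $k-1-|\beta|$. It is therefore such a polynomial,
which proves~\eqref{degree} for~$\beta$.

Finally, under~\eqref{xi}, $\partial_t^{\lfloor\xi\rfloor}u$ is an
$L^1_\omega$-valued polynomial in~$t$ of sublinear growth, so it does not depend
on~$t$.\qed

\appendix

\section{Three counterexamples}

These examples justify Remark~\ref{compare} and play no role in the proofs. Each
of them satisfies the hypotheses of~\cite[Theorem~2.10]{DSVV}, with $k\ge1$ and
$\xi=\sigma$.

\begin{example}\label{ex1}
The function $u=x_1^d\sin t$ has the form~\eqref{form} with smooth coefficients.
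By Theorem~\ref{main}, it is not $s$-caloric modulo~$k$, since $d\ge k$.
\end{example}

\begin{example}\label{ex2}
Let $c\in\cont^1\setminus\cont^{1+\sigma}$ be supported in $[-2,-1]$. By
Theorem~\ref{main}(i), $u(t,x):=c(t)$ is $s$-caloric modulo~$k$.
\end{example}

\begin{example}\label{ex3}
Let $k=1$ and $s=\sigma=\frac12$. Let $E\subset[-2,-1]$ be the translated
middle-thirds Cantor set, with Cantor measure~$\mu$. The function
$b(t):=\int_{-\infty}^te^{\tau-t}\,d\mu(\tau)$ is bounded, is H\"older continuous
with exponent $\kappa=\log2/\log3>\frac12$, and solves $b'+b=0$ outside~$E$.

Fix $\phi\in\cont_c^\infty((0,1))$ taking the values $1$ and~$-1$. On each gap
$(p,p+\ell)$ of~$E$, set $c(t):=\ell^{1/2}\phi((t-p)/\ell)$, and set $c:=0$
elsewhere. Then $c\in\cont^{1/2}$. Let $a:=c'$ outside $E$ and $a:=0$ on~$E$, and
define
\[
u(t,x):=c(t)+b(t)\sin x_1 .
\]

Suppose that $t$ is a limit of points of $E$ from the left. Then, for infinitely
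many~$j$, the interval $(t-2\cdot3^{-j},t)$ contains a gap of length~$3^{-j}$. In
that gap, $u(\cdot,x)-u(t,x)$ takes values $\pm3^{-j/2}+O(3^{-j\kappa})$ of both
signs. So no $\cont^2$ function touches $u$ at $(t,x)$ from either side. For
every other~$t$, the function $u$ is smooth in $(t-\tau,t]\times\R^n$ for some
$\tau>0$, and there $\partial_tu+Au=a$. Consequently, for $R>\rho$,
\[
\partial_t(\eta_Ru)+A(\eta_Ru)=a+K*\big((1-\eta_R)u\big)
\quad\text{in $Q_\rho$, in the viscosity sense.}
\]
Let $P_R(t)$ equal $a(t)$ on the gaps of length at least $1/R$, and zero
elsewhere. Then $P_R$ is smooth, and $f_R:=a-P_R+K*((1-\eta_R)u)$ tends to zero
pointwise. So $u$ meets every requirement of Definition~\ref{def} except the
continuity of~$f_R$, and yet it is not a polynomial in~$x$.
\end{example}

\begin{thebibliography}{DSVV26}

\bibitem[BSS22]{BSS} D.~Berger, R.~L.~Schilling, and E.~Shargorodsky,
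\emph{The Liouville theorem for a class of Fourier multipliers and its
connection to coupling}, arXiv:2211.08929.

\bibitem[CS09]{CS} L.~Caffarelli and L.~Silvestre,
\emph{Regularity theory for fully nonlinear integro-differential equations},
Comm. Pure Appl. Math. \textbf{62} (2009).

\bibitem[CD16]{CD} H.~A.~Chang-Lara and G.~D\'avila,
\emph{H\"older estimates for non-local parabolic equations with critical drift},
J. Differential Equations \textbf{260} (2016); arXiv:1408.0676.

\bibitem[CDL15]{CDL} W.~Chen, L.~D'Ambrosio, and Y.~Li,
\emph{Some Liouville theorems for the fractional Laplacian},
Nonlinear Anal. \textbf{121} (2015); arXiv:1407.5559.

\bibitem[DSV19]{DSV} S.~Dipierro, O.~Savin, and E.~Valdinoci,
\emph{Definition of fractional Laplacian for functions with polynomial growth},
Rev. Mat. Iberoam. \textbf{35} (2019); arXiv:1610.04663.

\bibitem[DSVV26]{DSVV} S.~Dipierro, O.~Savin, E.~Valdinoci, and R.~Villa,
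\emph{Solutions of the space-fractional heat equation with polynomial growth:
Liouville theorems and Schauder estimates}, arXiv:2611.03840.

\bibitem[EG92]{EG} L.~C.~Evans and R.~F.~Gariepy,
\emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem[FW16]{FW} M.~M.~Fall and T.~Weth,
\emph{Liouville theorems for a general class of nonlocal operators},
Potential Anal. \textbf{45} (2016); arXiv:1504.00419.

\bibitem[FR17]{FR} X.~Fern\'andez-Real and X.~Ros-Oton,
\emph{Regularity theory for general stable operators: parabolic equations},
J. Funct. Anal. \textbf{272} (2017); arXiv:1511.06301.

\bibitem[GK23]{GK} T.~Grzywny and M.~Kwa\'snicki,
\emph{Liouville's theorems for L\'evy operators}, arXiv:2301.08540.

\bibitem[H\"or03]{H} L.~H\"ormander,
\emph{The analysis of linear partial differential operators I}, Springer, 2003.

\bibitem[Ser15]{S} J.~Serra,
\emph{Regularity for fully nonlinear nonlocal parabolic equations with rough
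kernels}, Calc. Var. Partial Differential Equations \textbf{54} (2015).

\end{thebibliography}

\end{document}
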